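\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{An Exactly Solvable Many-Atom Trajectory Model for Monatomic Liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean atom trajectory (MAT) model of Chisolm and Wallace describes an atom in a liquid by harmonic vibrations interrupted by transits. It follows only one atom, its velocity autocorrelation function was found by simulation, and it overestimates the diffusion coefficient $D$. We construct an $N$-atom model whose transits can be local and conserve the energy and every position and velocity. It contains the MAT model as a special case, and its correlation functions can be calculated exactly. For uniform transit rates the velocity autocorrelation function has a closed form which is the same for local transits as for the MAT model, so the published fits to molecular dynamics (MD) for Na carry over. For nonuniform rates we prove that the MAT value of $D$ is an upper bound. A two-rate calibration then removes overestimates of 34\% to 82\% while changing the normalized autocorrelation by less than 0.01 over the first half period. We also find the non-Gaussian parameter at all times, and from it two-sided bounds on the self-intermediate scattering function at every wave number. This parameter distinguishes the two kinds of transit: it decays as $t^{-1/2}$ in the MAT model and as $t^{-1}$ for local transits on a three-dimensional network. No decoupling of vibrations from transits is assumed.
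\end{abstract}

\section{Introduction}
\label{intro}

In vibration-transit (V-T) theory, a liquid vibrates in one of many nearly harmonic potential valleys and diffuses by making transits between them. Chisolm and Wallace \cite{CW,CCW} turned this picture into a trajectory for one average atom. With a single fitted transit rate, their MAT model accounts well for $\hat Z(t)$, the normalized velocity autocorrelation function, of Na from the supercooled liquid to nearly three times the melting temperature. They had no closed form in the diffusing regime, found $D$ systematically too large, and left higher correlation functions for future work. Later V-T studies \cite{VT08,VT16,VT17} reached those functions by giving up the trajectory and treating transits as a random walk uncorrelated with the vibrations.

Here we keep the trajectory, extend it to all $N$ atoms, and solve the resulting model. In Sec.~\ref{model} we define it and derive (a) $\hat Z(t)$ and $D$, Eqs.~(\ref{Zgen}) and (\ref{Zunif}); (b) bounds for nonuniform transit rates, Eqs.~(\ref{Dbounds}) and (\ref{Zbound}); and (c) the non-Gaussian statistics of displacements, Eqs.~(\ref{Fbounds}), (\ref{varW}), (\ref{aglobal}) and (\ref{alocal}). In Sec.~\ref{MD} we evaluate the formulas with published data for Na; no new simulations are reported. In Sec.~\ref{concl} we compare with earlier theories and state what remains unexplained.

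\section{The Many-Atom Trajectory Model}
\label{model}

\subsection{General comments}

We ask of the model what V-T theory asks of the liquid. There should be many harmonic valleys with the same frequencies. A transit should be instantaneous, should take place where two valleys intersect, and should be able to involve only a few atoms.

The input is the dynamical matrix $\Phi$ of one valley, meaning its Hessian divided by the atomic mass $M$. With the center of mass fixed, the configuration $r$ and the velocity $v$ have $\Lambda=3N-3$ components, and $\Phi$ is positive definite, with eigenvalues $\omega_\lambda^2$ and eigenvectors $e_\lambda$. We follow the coordinate $e\cdot r$, where $e$ is a unit vector, and write
\begin{equation}
g(\omega)=\sum_\lambda (e\cdot e_\lambda)^2\delta(\omega-\omega_\lambda),\qquad
\av{\psi}_g=\int_0^\infty g(\omega)\psi(\omega)\,d\omega .
\end{equation}
The vector $e$ may select one Cartesian coordinate of one atom. A coordinate of the mean atom corresponds to $(e\cdot e_\lambda)^2=1/\Lambda$. Brackets without a subscript denote the average over thermal initial conditions and transit times. We put
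\[
\theta=kT/M,\qquad \omega_{\rm rms}^2=\av{\omega^2}_g,\qquad \tau=2\pi/\omega_{\rm rms}.
\]
Whenever a power law in $t$ is derived, the limit $N\to\infty$ is taken first.

\subsection{Nondiffusing regime}

Factor the dynamical matrix as $\Phi=B^TB$, and call each row $b$ of $B$ an \emph{element}. In a network of unstressed springs an element is a bond, and $(Br)_b$ is proportional to its extension. For an arbitrary $\Phi$ one may take $B=\Phi^{1/2}$, although the elements are then not strictly local. To each vector $\ell$ of rest values we assign the valley
\begin{equation}
U_\ell(r)=\tfrac12M|y|^2,\qquad y=Br-\ell .
\end{equation}
Every such valley has dynamical matrix $\Phi$, and its center is $R=\Phi^{-1}B^T\ell$. Newton's equations for $x=(v,y)$ are
\begin{equation}
\dot x=Ax,\qquad A=\begin{pmatrix}0&-B^T\\ B&0\end{pmatrix}.
\label{newton}
\end{equation}
The energy is $M|x|^2/2$, so in equilibrium the components of $x$ are independent Gaussians of variance $\theta$. The displacement $u=r-R=\Phi^{-1}B^Ty$ then has covariance $\theta\Phi^{-1}$. Thus without transits we have exactly the usual harmonic theory, with $\hat Z(t)=\av{\cos\omega t}_g$. Below we identify $e$ with the vector $(e,0)$.

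\subsection{Diffusing regime}
\label{diff}

Choose any family of clusters $C$ of elements, possibly overlapping, and let $P_C$ project onto the $y_b$ with $b\in C$. Each cluster transits at the times of an independent Poisson process of rate $\nu_C$. A transit is the substitution $\ell\to\ell+2P_Cy$ at fixed $r$ and $v$, which is to say
\begin{equation}
x\to S_Cx,\qquad S_C=1-2P_C .
\label{transit}
\end{equation}
The old and new valleys have the same potential energy at the current configuration, so they intersect there. Energy and momentum are conserved, and only the forces exerted by the elements of $C$ change.

For given transit times, Eqs.~(\ref{newton}) and (\ref{transit}) yield $x(t)=O(t,s)x(s)$ with $O$ orthogonal. The equilibrium distribution of $x$ is therefore preserved for every transit history.

Two cases will recur. For \emph{local} transits, each element is its own cluster and has rate $\nu$. For \emph{global} transits, a single cluster of rate $\nu$ contains every element.

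The global case is the MAT model. In that model \cite{CW} the velocity is
\begin{equation}
\mathbf v(t)=\sqrt{6\theta/\Lambda}\,\sum_\lambda\hat{\mathbf w}_\lambda\cos\phi_\lambda(t),
\end{equation}
with independent, uniformly random unit vectors $\hat{\mathbf w}_\lambda$ and initial phases. Each phase advances at the rate $\omega_\lambda$, and all phases change sign at a transit. Let $\sigma(t)=\pm1$ start at $+1$ and change sign at each transit, and define
\begin{equation}
X(t)=\int_0^t\sigma(s)\,ds .
\end{equation}
The product $\sigma\phi_\lambda$ is continuous and has derivative $\sigma\omega_\lambda$, so $\cos\phi_\lambda(t)=\cos[\phi_\lambda(0)+\omega_\lambda X(t)]$. In our global model $(v,\sigma y)$ is continuous and evolves with the matrix $\sigma A$. In both models, then, the velocity at time $t$ is the nondiffusing velocity at time $X(t)$, and for given transit times each component has covariance
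\begin{equation}
\theta\,\av{\cos\omega[X(t)-X(t')]}_g .
\label{clock}
\end{equation}
The two models consequently have the same $\hat Z(t)$ for every $\Lambda$. As $\Lambda\to\infty$ the central limit theorem makes the MAT velocity Gaussian for given transit times, and their higher correlation functions agree as well.

\subsection{Evaluating $\hat Z(t)$}
\label{evalZ}

In a short interval $dt$, the matrix $O$ is multiplied by $S_C$ with probability $\nu_C\,dt$ and otherwise by $1+A\,dt$, independently of its past. Hence
\begin{equation}
\av{O(t,0)}=e^{Gt},\qquad G=A-\Gamma,\qquad \Gamma=2\sum_C\nu_CP_C .
\end{equation}
The matrix $\Gamma$ acts only on $y$. It is diagonal, with entries $\gamma_b$ which we assume positive. The same argument shows that $\av{O^{\otimes n}}$ is the exponential of $t$ times $\sum_{i=1}^nA_i+\sum_C\nu_C(S_C^{\otimes n}-1)$, where $A_i$ acts on the $i$th factor. Disjoint time intervals are independent, so every polynomial correlation function of $x$ reduces to a product of matrix exponentials.

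In particular $\hat Z(t)=e\cdot e^{Gt}e$. Eliminating $y$ gives the Laplace transform
\begin{equation}
\tilde Z(s)=e\cdot\left[s+B^T(s+\Gamma)^{-1}B\right]^{-1}e .
\label{Zgen}
\end{equation}
Thus $\hat Z$ depends on how often each element takes part in a transit, but not on which elements transit together.

Suppose now that all $\gamma_b$ equal $\gamma$. This covers both local and global transits, with $\gamma=2\nu$. The pair of unit vectors $(e_\lambda,0)$ and $(0,Be_\lambda/\omega_\lambda)$ spans a plane invariant under $G$. The amplitudes $z$ and $j$ along them obey
\begin{equation}
\dot z=-\omega j,\qquad \frac{dj}{dt}=\omega z-\gamma j,\qquad z(0)=1,\quad j(0)=0 .
\label{zj}
\end{equation}
With $\Omega=(\omega^2-\nu^2)^{1/2}$, which is imaginary for $\omega<\nu$, we obtain
\begin{equation}
\hat Z(t)=\av{z(\omega,t)}_g=e^{-\nu t}\left\langle\cos\Omega t+\frac{\nu}{\Omega}\sin\Omega t\right\rangle_g,
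\qquad D=2\nu\theta\av{\omega^{-2}}_g .
\label{Zunif}
\end{equation}
The second formula follows from $D=\theta\tilde Z(0)$. Equation~(\ref{Zunif}) is the function that was simulated in \cite{CW}. It remains exact when each atom is affected by many independent local transits in every vibrational period.

We will need a few properties of Eq.~(\ref{zj}). First, $z^2+j^2$ does not increase, so $|z|\le1$ and $|j|\le\min(1,\omega t)$. Second, the characteristic roots are $-\gamma/2\pm(\gamma^2/4-\omega^2)^{1/2}$. For $\omega\le\gamma/4$ this gives
\begin{equation}
|z|\le{\rm const}\,e^{-\omega^2t/\gamma},\qquad
|j|\le{\rm const}\,\omega e^{-\omega^2t/\gamma},
\label{slow}
\end{equation}
while higher frequencies decay at a uniform exponential rate. Third, $z(\xi/\sqrt t,t)\to e^{-\xi^2/\gamma}$ as $t\to\infty$. If $g\simeq g_2\omega^2$ at low frequency, dominated convergence therefore gives the positive tail
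\begin{equation}
\hat Z(t)\simeq\frac{\sqrt\pi}{4}\,g_2\left(\frac{\gamma}{t}\right)^{3/2}.
\label{tail}
\end{equation}

Because it has $N$ atoms, the model also has a viscosity. Let a shear strain $\epsilon$ of a periodic cell of volume $V$ change $y$ by $\epsilon a$. The potential shear stress is $Ma\cdot y/V$, and its Green--Kubo integral is $\eta=(M/V)\int_0^\infty a\cdot K(t)a\,dt$, where $K(t)$ is the $yy$ block of $e^{Gt}$. On the range of $B$, the transform of $K$ is $s/(s^2+\gamma s+\omega_\lambda^2)$, which vanishes at $s=0$. On the orthogonal complement $K=e^{-\gamma t}$. Therefore
\begin{equation}
\eta=\frac{\mu}{\gamma},\qquad D\eta=\theta\mu\av{\omega^{-2}}_g,\qquad
\mu=\frac MV\min_r|a+Br|^2 .
\label{SE}
\end{equation}
Here $\mu$ is the relaxed shear modulus of a valley, so we have a Stokes--Einstein relation from which the transit rate has dropped out.

\subsection{Nonuniform transit rates}
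\label{nonunif}

The MAT model has only one transit rate, but here the $\gamma_b$ may differ. Equation~(\ref{Zgen}) gives $D/\theta=e\cdot(B^T\Gamma^{-1}B)^{-1}e$. Completing the square expresses this in two ways:
\begin{equation}
\frac D\theta=\min_{B^Ty=e}\,y\cdot\Gamma y
=\max_v\left[2e\cdot v-v\cdot B^T\Gamma^{-1}Bv\right].
\label{var}
\end{equation}
The vector $c=B\Phi^{-1}e$ satisfies $B^Tc=e$ and $|c|^2=\av{\omega^{-2}}_g$. A transit of $C$ moves the valley center by $e\cdot\delta R_C=2c\cdot P_Cy$. Using $c$ as a trial vector, we find
\begin{equation}
D\le\theta\,c\cdot\Gamma c=\frac12\sum_C\nu_C\av{(e\cdot\delta R_C)^2}.
\label{walk}
\end{equation}
The right side is the diffusion coefficient of a random walk with uncorrelated steps. By Eq.~(\ref{Zunif}), equality holds for uniform rates.

To go further, suppose the rates have a distribution unrelated to the structure, in the sense that
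\begin{equation}
\overline{B^T\psi(\Gamma)B}=\overline{\psi(\gamma_b)}\;\Phi
\label{unrelated}
\end{equation}
for every function $\psi$, the bar being the average over rates. This holds if the $\gamma_b$ are identically distributed random variables. It also holds, with no average on the left, in a \emph{split} model, in which each row of $B$ is replaced by copies scaled by $\sqrt{f_i}$ and given rates $\gamma_i$, with $\sum_if_i=1$.

Let $\gamma$, $\gamma_h$ and $\kappa^2\gamma^2$ be the mean, harmonic mean and variance of the rates. The trial vectors $y=c$ and $v=\gamma_h\Phi^{-1}e$ in Eq.~(\ref{var}) give
\begin{equation}
\gamma_h\theta\av{\omega^{-2}}_g\le\overline D\le\gamma\theta\av{\omega^{-2}}_g .
\label{Dbounds}
\end{equation}
The upper bound is the MAT value at the mean rate. The lower bound is attained by every split model, since there $B^T\Gamma^{-1}B=\Phi/\gamma_h$.

The early part of $\hat Z$ is much less sensitive to the spread of rates. Write $G=G_0-\delta\Gamma$, where $G_0$ has the uniform rate $\gamma$. Applying Duhamel's formula twice gives the identity
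\begin{align}
e^{Gt}={}&e^{G_0t}-\int_0^te^{G_0(t-t_1)}\delta\Gamma\,e^{G_0t_1}dt_1\nonumber\\
&+\iint_{t_1+t_2\le t}e^{G_0t_2}\delta\Gamma\,e^{G(t-t_1-t_2)}\delta\Gamma\,e^{G_0t_1}\,dt_1dt_2 .
\end{align}
Take the matrix element between $e$ and $e$, and let $y_0(t)$ be the $y$ part of $e^{G_0t}e$. Transposing $G$ or $G_0$ is equivalent to reversing the sign of $y$, so the $y$ part of $e^{G_0^Tt}e$ is $-y_0(t)$.

Since $y_0$ lies in the range of $B$, Eq.~(\ref{unrelated}) makes the single integral average to zero. It also gives $\overline{|\delta\Gamma y_0|^2}=\kappa^2\gamma^2|y_0|^2$. Now $\|e^{Gt}\|\le1$, so the Cauchy--Schwarz inequality bounds the average of the double integral by $\kappa^2\gamma^2\iint|y_0(t_1)||y_0(t_2)|\,dt_1dt_2$. Inserting $|y_0(t)|\le\min(1,\omega_{\rm rms}t)$, we conclude that
\begin{equation}
\left|\overline{\hat Z}(t)-\hat Z_{\rm MAT}(t)\right|\le
\frac{(\pi-1)^2+1/6}{2}\,\frac{\kappa^2\gamma^2}{\omega_{\rm rms}^2}
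\qquad\text{for }0\le t\le\tau/2 .
\label{Zbound}
\end{equation}
The first minimum of $\hat Z$ lies near $\tau/2$. When the right side is small, a fit there measures the mean rate, and by Eq.~(\ref{Dbounds}) the MAT formula at that rate cannot underestimate $D$.

\subsection{Evaluating the distribution of displacements}
\label{dist}

Let $\Delta(t)=e\cdot[r(t)-r(0)]$. Since $x(s)=O(t,s)^Tx(t)$, we have
\begin{equation}
\Delta(t)=w(t)\cdot x(t),\qquad w(t)=\int_0^tO(t,s)e\,ds .
\end{equation}
For given transit times, $\Delta$ is therefore Gaussian with variance $\theta W$, where $W=|w|^2$. The self-intermediate scattering function and the non-Gaussian parameter of this coordinate are
\begin{equation}
F_s(q,t)=\av{e^{-q^2\theta W/2}},\qquad
\alpha_2(t)=\frac{\av{\Delta^4}}{3\av{\Delta^2}^2}-1=\frac{\Var W}{\av W^2},
\end{equation}
and $\av W=2\int_0^t(t-s)\hat Z(s)\,ds$ is already known.

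These two moments control $F_s$ at every $q$. Put $Y=W/\av W$ and $\beta=q^2\av{\Delta^2}/2$. Consider the quadratic that equals $e^{-\beta Y}$ at $Y=0$ and is tangent to it at $Y=1+\alpha_2$. It lies above $e^{-\beta Y}$ for $Y\ge0$, because the third derivative of the exponential is negative. Its mean can be evaluated with the distribution on those two points that has mean 1 and variance $\alpha_2$. Together with Jensen's inequality, this gives
\begin{equation}
e^{-\beta}\le F_s(q,t)\le\frac{\alpha_2+e^{-(1+\alpha_2)\beta}}{1+\alpha_2}\le e^{-\beta}+\alpha_2 .
\label{Fbounds}
\end{equation}

It remains to find $\Var W$. Let $n_C(t)$ be the number of transits of $C$ up to time $t$, minus $\nu_Ct$. We use the standard rule that if the integrands $H_C(s)$ depend only on the history before $s$, then $\sum_C\int H_C\,dn_C$ has mean zero and mean square $\sum_C\nu_C\int\av{H_C^2}\,ds$. All integrands are evaluated just before a transit.

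The vector $w$ obeys $\dot w=Aw+e$ between transits and Eq.~(\ref{transit}) at a transit. Hence $dw=(Gw+e)\,dt-2\sum_CP_Cw\,dn_C$, and
\begin{equation}
w(t)=m(t)-2\sum_C\int_0^te^{G(t-s)}P_Cw(s)\,dn_C(s),\qquad m(t)=\int_0^te^{Gs}e\,ds .
\label{w}
\end{equation}
Transits leave $W$ unchanged and $A$ is antisymmetric, so $\dot W=2e\cdot w$, which is \emph{linear} in $w$. We insert Eq.~(\ref{w}), exchange the time integrals, and again use the fact that transposition reverses the sign of $y$. The result is $W-\av W=4\sum_C\int_0^tm(t-s)\cdot P_Cw(s)\,dn_C(s)$, and therefore
\begin{equation}
\Var W(t)=16\sum_C\nu_C\int_0^t\av{[m(t-s)\cdot P_Cw(s)]^2}\,ds .
\label{varW}
\end{equation}
This holds for any clusters and rates. Unlike $\hat Z$, it depends on which elements transit together.

\subsection{Global transits}
\label{global}

For the MAT model the fourth moment has a closed form. By Eq.~(\ref{clock}), $W=\av{|\int_0^te^{i\omega X}ds|^2}_g$. Thus $W^2$ is a fourfold time integral of exponentials $e^{ikX}$, with $k$ taking the values $\omega,-\omega,\omega',-\omega'$. Since $W$ is even in $X$, we may choose the sign of $\sigma(0)$ at random.

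On average the pair $(1,\sigma)e^{ikX}$ evolves with the matrix $\bigl(\begin{smallmatrix}0&ik\\ik&-\gamma\end{smallmatrix}\bigr)$. Its resolvent is $Q_k^{-1}\bigl(\begin{smallmatrix}p&ik\\ik&s\end{smallmatrix}\bigr)$, where $p=s+\gamma$ and $Q_k=sp+k^2$. Order the four times, and let $k_1,k_2,k_3$ be the successive partial sums of the $k$ values. The upper left entry of the product of three resolvents shows that this ordering contributes
\[
\frac{p^3-pk_2(k_1+k_3)-sk_1k_3}{s^2Q_{k_1}Q_{k_2}Q_{k_3}}
\]
to the Laplace transform. Eight of the 24 orderings have $k_2=0$. Four have $k_2=\omega+\omega'$, with $k_1$ and $k_3$ each equal to $\omega$ or $\omega'$, and the other twelve follow from these by changes of sign. Summing,
\begin{equation}
\int_0^\infty e^{-st}\av{W^2}\,dt=\frac{8\tilde Z(s)^2}{s^3}
+\frac4{s^2}\left\langle\frac{p^3L_0^2-2p(\omega+\omega')L_0L_1-sL_1^2}{Q_{\omega+\omega'}}\right\rangle_{\omega,\omega'} .
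\label{W2}
\end{equation}
Here $L_n=\omega^n/Q_\omega+(\omega')^n/Q_{\omega'}$, and $\omega,\omega'$ are drawn independently from $g$ and given random signs.

The long-time limit is easier to obtain from Eq.~(\ref{varW}). Assume that $g(\omega)\le{\rm const}\,\omega^2$ and that $g$ vanishes above some $\omega_{\max}$. We need the scalar product $I$ of the $y$ parts of $m(t')$ and $w(s)$, where $t'=t-s$. In the mode of frequency $\omega$, the first has amplitude $[1-z(\omega,t')]/\omega$, and the second has amplitude $\int_0^s\sin\{\omega\sigma(s)[X(s)-X(u)]\}\,du$. A Poisson process read backward is again a Poisson process, so the latter amplitudes have the same joint distribution as $\int_0^s\sin\omega X(u)\,du$. Integrating the differential of $\sigma\cos\omega X$ gives
\begin{equation}
\omega\int_0^s\sin\omega X\,du=1-\sigma(s)\cos\omega X(s)-\frac\gamma\omega\sin\omega X(s)-2\int_0^s\sigma\cos\omega X\,dn .
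\end{equation}
Multiply by $(1-z)/\omega^2$ and average over $g$. Because $|X|\le t$, the first three terms contribute at most $O(\ln t)$. The last is $-2\int_0^s\sigma\chi_{t'}(X)\,dn$, where
\[
\chi_{t'}(X)=\av{[1-z(\omega,t')]\,\omega^{-2}\cos\omega X}_g .
\]
Therefore
\begin{equation}
\av{I^2}^{1/2}=\left[4\nu\int_0^s\av{\chi_{t'}^2(X(u))}\,du\right]^{1/2}+O(\ln t).
\label{I}
\end{equation}

Now let $\psi$ be an even integrable function whose Fourier transform $\hat\psi$ vanishes for $|k|>2\omega_{\max}$; each $\chi_{t'}^2$ is such a function. Equations~(\ref{clock}) and (\ref{Zunif}), applied to a single frequency, give $\av{\cos kX(u)}=z(k,u)$. Integrating Eq.~(\ref{zj}) then yields
\begin{equation}
\int_0^s\av{\psi(X(u))}\,du=\int\frac{dk}{2\pi}\,\hat\psi(k)\,\frac{\gamma[1-z(k,s)]+kj(k,s)}{k^2}.
\end{equation}
The fraction equals $\int_0^sz\,du$ and is bounded by $\min(s,{\rm const}/k^2)$. Substituting $k=\xi/\sqrt s$ shows that the right side is at most ${\rm const}\,\sqrt s\int|\psi|$. By dominated convergence it is asymptotic to $(\gamma s/\pi)^{1/2}\int\psi$.

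By Plancherel's theorem $\int|\chi_{t'}^2-\chi_\infty^2|\,dX$ is bounded and tends to zero as $t'\to\infty$, and $\int\chi_\infty^2\,dX=\pi\int_0^\infty g^2\omega^{-4}d\omega$. Replacing $\chi_{t'}$ by $\chi_\infty$ and dropping the logarithm in Eq.~(\ref{I}) therefore changes $\Var W$ by $o(t^{3/2})$. The integral over $s$ gives
\[
\Var W\simeq\tfrac{32}{3}\sqrt\pi\,\gamma^{5/2}t^{3/2}\int_0^\infty g^2\omega^{-4}d\omega .
\]
Since $\av W\simeq2\gamma\av{\omega^{-2}}_g\,t$, the MAT model has
\begin{equation}
\alpha_2(t)\simeq\frac83\left(\frac{\pi\gamma}{t}\right)^{1/2}
\frac{\int_0^\infty g^2\omega^{-4}\,d\omega}{\av{\omega^{-2}}_g^2}.
\label{aglobal}
\end{equation}
The decay is slow because $X(t)$ keeps returning to earlier values, so the atom keeps repeating velocities it has had before.

\subsection{Local transits}
\label{local}

For local transits let $h_b(t)=\av{w_b(t)^2}$. Equation~(\ref{varW}) and the mean square of Eq.~(\ref{w}) give the closed pair
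\begin{align}
\Var W(t)&=8\gamma\sum_b\int_0^tm_b(t-s)^2h_b(s)\,ds,\label{varloc}\\
h_b(t)&=m_b(t)^2+2\gamma\sum_{b'}\int_0^tK_{bb'}(t-s)^2h_{b'}(s)\,ds,\label{renewal}
\end{align}
which determines $\alpha_2$ at all times.

For the long-time limit, take an infinite network that is periodic in three dimensions. Its cell may be large and disordered, but must contain finitely many elements, each of finite range. The preceding formulas carry over because $A$ is bounded and $|w|\le t$. We assume that the weight of $g$ below $\omega$ is $O(\omega^3)$, and that the graph joining $b$ to $b'$ whenever $(BB^T)_{bb'}\ne0$ is connected. The fcc lattice with nearest-neighbor springs is an example.

Define $\Pi_{bb'}=2\gamma\int_0^\infty K_{bb'}^2\,dt$. This matrix is symmetric because $K$ is. Its rows sum to one, because under $e^{Gt}$ we have $d|x|^2/dt=-2\gamma|y|^2$ and $|x|\to0$. It thus defines a symmetric random walk on the elements.

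For $b\ne b'$ we have $K_{bb'}=-(BB^T)_{bb'}t^2/2+O(t^3)$. By periodicity, $\Pi$ is therefore bounded away from zero on the edges of a connected periodic graph in three dimensions. Simple random walk on such a graph is transient, and adding conductances preserves transience \cite[Ch.~2]{LP}. Hence the Green function $\mathcal G=\sum_{n\ge0}\Pi^n$ is finite, and $\mathcal G_{bb'}\le\mathcal G_{b'b'}\le\mathcal G_{\max}<\infty$.

Next, Eq.~(\ref{slow}) gives $|y_0(t)|^2=\av{j^2}_g=O(t^{-5/2})$, so $J=\int_0^\infty|y_0|\,dt$ is finite. Since $m_b(t)=\int_0^ty_{0b}\,ds$, Minkowski's inequality gives $\sum_b\sup_tm_b(t)^2\le J^2$. Moreover $m_b(t)\to c_b$. Iterating Eq.~(\ref{renewal}) and applying dominated convergence to the series, we find
\begin{equation}
h_b(t)\le\mathcal G_{\max}J^2,\qquad h_b(t)\to\sum_{b'}\mathcal G_{bb'}c_{b'}^2 .
\end{equation}
Finally, $\dot m=Gm+e$ implies $\av W=|m|^2+2\gamma\int_0^t\sum_bm_b^2\,ds$. Substituting these facts into Eq.~(\ref{varloc}) gives both a bound valid at all times and the limiting law:
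\begin{equation}
\alpha_2(t)\le\frac{4\theta\,\mathcal G_{\max}J^2}{\av{\Delta^2(t)}},\qquad
\alpha_2(t)\simeq\frac{1}{\nu t}\,\frac{\sum_{bb'}c_b^2\,\mathcal G_{bb'}\,c_{b'}^2}{|c|^4}.
\label{alocal}
\end{equation}
By Eq.~(\ref{Fbounds}), the Gaussian approximation to $F_s$ then has an error of order $1/t$, uniformly in $q$.

\section{Comparison with MD}
\label{MD}

Chisolm and Wallace \cite{CW} fitted $\nu$ to the depth of the first minimum of $\hat Z(t)$ for 500 Na atoms at five temperatures. By Eq.~(\ref{Zunif}), their fits are equally fits of the many-atom model with local transits. Their frequency moments give $\tau=287\,\delta t$ and $\av{\omega^{-2}}_g=3\,\delta t^2/(0.02101)^2$, where $\delta t=1.4\times10^{-15}$~s. Hence
\begin{equation}
D_{\rm MAT}/\theta=47.4\,(\nu\tau)\,\delta t .
\end{equation}
The resulting values are listed below, with $D$ in units of $10^{-5}$~cm$^2$/s. The MD value at 425.0~K is from \cite{CW}. Those at the two lower temperatures come from the fit $D=45.78\exp(-828.1\,{\rm K}/T)$ to MD data in \cite{VTT}, which we do not extend to the two highest temperatures.
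\begin{center}
\begin{tabular}{rccccc}
$T$ (K)&$\nu\tau$&$D_{\rm MAT}$&$D_{\rm MD}$&$f$&Bound (\ref{Zbound})\\ \hline
216.3&0.35018&1.82&0.995&0.157&0.0041\\
309.7&0.60276&4.48&3.16&0.080&0.0057\\
425.0&0.83985&8.56&6.40&0.065&0.0087\\
664.7&1.24858&19.9&&&\\
1022.0&1.68774&41.4&&&
\end{tabular}
\end{center}
The MAT values are too large by 82\%, 42\% and 34\%. The corresponding excesses in $D/\theta$ are 7.5, 8.4 and $10.0\,\delta t$, consistent with the nearly constant excess reported in \cite{CW}. The discrepancy thus belongs to the model and not to its numerical evaluation. Its sign is the one allowed by Eq.~(\ref{Dbounds}).

Nonuniform rates can remove it. Take a split model with mean rate $\gamma=2\nu$, in which a fraction $f$ of the stiffness relaxes at the rate $\gamma/7$ and the rest at the rate $\gamma(1-f/7)/(1-f)$. Then
\begin{equation}
\frac{D}{D_{\rm MAT}}=\frac{\gamma_h}{\gamma}=\frac{1-f/7}{1+5f},\qquad
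\kappa^2=\frac{36}{49}\,\frac{f}{1-f}.
\end{equation}
The table gives the $f$ for which $D=D_{\rm MD}$, and the resulting bound on the change in $\hat Z(t)$ for $t\le\tau/2$. In each case the bound is below 0.01, the numerical uncertainty quoted for the curves in \cite{CW}. Only two moments of the spectrum enter this conclusion.

This is a calibration with one extra parameter at each temperature, and the factor 7 is an illustrative choice. It proves that the fitted first half period and the MD diffusion coefficient can be met together, which a single rate does not achieve. It does not prove that unequal rates cause the discrepancy in Na.

\section{Conclusions}
\label{concl}

We have constructed an energy-conserving trajectory for all the atoms of a system that vibrates in harmonic valleys and transits between them, and we have solved it without approximation. The MAT model is the case in which all elements transit at once. Its velocity autocorrelation function is unchanged when transits are made local, and its diffusion coefficient is the largest possible at a given mean rate under Eq.~(\ref{unrelated}). Its higher correlation functions do change, as Eqs.~(\ref{aglobal}) and (\ref{alocal}) show. Agreement with MD for $\hat Z(t)$ therefore cannot by itself validate a transit rule.

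The closest work is the later V-T theory of the mean square displacement and of $F_s$ \cite{VT08,VT16,VT17,VTT}. It matches MD very accurately. It does so by joining separate formulas on successive time intervals, by factoring $F_s$ into vibrational and transit parts, and by assuming the random walk formula for $D$. Daligault \cite{Dal} similarly combines harmonic motion with a continuous time random walk. Our results follow at all times from one continuous trajectory, with the correlations between the two motions retained, and Eq.~(\ref{walk}) shows that the random walk formula is exact for uniform rates and an upper bound otherwise. To our knowledge, exact fourth moments have not previously been obtained for the MAT model or for a many-atom V-T dynamics.

Several of our two-point formulas have familiar forms. The single-frequency function $z$ is that of an exponential memory kernel \cite{BBR}. Viscoelastic theories \cite{ZB,GM} give velocity autocorrelations, tails and Stokes--Einstein relations like Eqs.~(\ref{Zunif}), (\ref{tail}) and (\ref{SE}). Zwanzig \cite{Zwan} reached such a relation by damping each normal mode, memory functions with two time scales go back at least to \cite{LV}, and simulated transient networks behave as Maxwell fluids \cite{Witt}. What we add at this level is the exact derivation from transits, for an arbitrary dynamical matrix and arbitrary rates.

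The methods also have precedents. The random time $X(t)$ is Kac's device for the telegrapher's equation \cite{Kac}, and it makes the MAT model a random walk in random scenery \cite{KS,MdM}. Closed moment equations are well known for harmonic lattices with conservative noise on the velocities \cite{BBO}, where a renewal equation like Eq.~(\ref{renewal}) governs the temperature profile \cite{Luk}. Our noise acts on the strains instead, which lets the atoms change wells with continuous velocities. Equation~(\ref{var}) consists of the Thomson and Dirichlet principles \cite{LP}, and the upper bound in Eq.~(\ref{Fbounds}) uses Bennett's argument \cite{Ben}.

The model has definite limits. Each atom keeps the same neighbors in the network, so it describes neither the pair structure of the liquid nor convection, which gives real fluids a $t^{-1/2}$ term in $\alpha_2$ of a different origin \cite{dS}. Uniform transits relax compression as well as shear. We have not explained the drift of the first minimum of $\hat Z$ with temperature, and our formulas for $\alpha_2$, $F_s$ and $\eta$ have not been tested against MD. The natural next step is to evaluate Eq.~(\ref{varW}) for a random valley of Na and compare it with the MD non-Gaussian parameter, which would constrain how many atoms take part in a transit.

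\begin{thebibliography}{99}
\bibitem{CW} E. D. Chisolm and D. C. Wallace, arXiv:cond-mat/0002058.
\bibitem{CCW} E. D. Chisolm, B. E. Clements, and D. C. Wallace, arXiv:cond-mat/0011505.
\bibitem{VT08} G. De Lorenzi-Venneri, E. D. Chisolm, and D. C. Wallace, Phys. Rev. E {\bf 78}, 041205 (2008).
\bibitem{VT16} D. C. Wallace, G. De Lorenzi-Venneri, and E. D. Chisolm, J. Phys.: Condens. Matter {\bf 28}, 185101 (2016).
\bibitem{VT17} D. C. Wallace, E. D. Chisolm, and G. De Lorenzi-Venneri, J. Phys.: Condens. Matter {\bf 29}, 055101 (2017).
\bibitem{LP} R. Lyons and Y. Peres, {\em Probability on Trees and Networks} (Cambridge University Press, 2016).
\bibitem{VTT} D. C. Wallace and G. De Lorenzi-Venneri, arXiv:1708.09368.
\bibitem{Dal} J. Daligault, arXiv:2009.14718.
\bibitem{BBR} B. J. Berne, J. P. Boon, and S. A. Rice, J. Chem. Phys. {\bf 45}, 1086 (1966).
\bibitem{ZB} R. Zwanzig and M. Bixon, Phys. Rev. A {\bf 2}, 2005 (1970).
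\bibitem{GM} T. Gaskell and S. Miller, J. Phys. C {\bf 11}, 3749 (1978).
\bibitem{Zwan} R. Zwanzig, J. Chem. Phys. {\bf 79}, 4507 (1983).
\bibitem{LV} D. Levesque and L. Verlet, Phys. Rev. A {\bf 2}, 2514 (1970).
\bibitem{Witt} J. P. Wittmer et al., arXiv:1606.06487.
\bibitem{Kac} M. Kac, Rocky Mountain J. Math. {\bf 4}, 497 (1974).
\bibitem{KS} H. Kesten and F. Spitzer, Z. Wahrsch. Verw. Gebiete {\bf 50}, 5 (1979).
\bibitem{MdM} G. Matheron and G. de Marsily, Water Resour. Res. {\bf 16}, 901 (1980).
\bibitem{BBO} G. Basile, C. Bernardin, and S. Olla, Phys. Rev. Lett. {\bf 96}, 204303 (2006).
\bibitem{Luk} J. Lukkarinen, J. Stat. Phys. {\bf 155}, 1143 (2014).
\bibitem{Ben} G. Bennett, J. Am. Stat. Assoc. {\bf 57}, 33 (1962).
\bibitem{dS} I. M. de Schepper, H. van Beijeren, and M. H. Ernst, Physica {\bf 75}, 1 (1974).
\end{thebibliography}

\end{document}
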